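\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Unit simplices, tropical types, and complexity]{Unit simplices, tropical types, and the complexity of mixed subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fine mixed subdivision of the dilated simplex $n\Delta_{d-1}$ contains exactly $n$ unit simplices. If the subdivision is dual to an arrangement of tropical hyperplanes, their positions record the coarse types of the apices. Ardila and Billey characterized the possible positions for $d\le 3$ by a Hall-type condition, and conjectured the same answer for all $d$. We prove that recognizing these positions is NP-complete for every fixed $d\geq 4$. Hence the conjectured criterion cannot be corrected to any efficiently testable one unless $\mathrm{P}=\mathrm{NP}$. The same holds for the positions arising from the acyclic systems of permutations of Ardila and Ceballos. Both results follow from a universality theorem: by prescribing the unit simplices in a tetrahedron, one can force the subdivisions to display along one edge exactly the satisfying assignments of any given Boolean formula. We also show that the condition of Ardila and Billey is equivalent to realizability after polarization.
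\end{abstract}
\maketitle

\section{Introduction}

Triangulations of a product of two simplices are the combinatorial backbone of \emph{tropical convexity}. Develin and Sturmfels \cite{DS} identified the regular triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ with the combinatorial types of generic arrangements of $n$ tropical hyperplanes. Arbitrary triangulations play the role of oriented matroids in this theory \cite{AD,OY}. The \emph{Cayley trick} \cite{HRS,San05} turns each of them into a \emph{fine mixed subdivision} of $n\Delta_{d-1}$. For $d=3$ this is a tiling of a triangle by lozenges and unit triangles. For $d=4$ it is a face-to-face tiling of a tetrahedron by parallelepipeds, triangular prisms, and unit tetrahedra.

Much of the numerical information in such a subdivision is independent of the subdivision. Dochtermann, Joswig, and Sanyal \cite{DJS} showed that the \emph{coarse types} of the cells are the multidegrees in a minimal resolution of $\langle x_1,\dots,x_d\rangle^n$, and Almousa, Dochtermann, and Smith \cite{ADS} extended this theory to root polytopes of bipartite graphs. For instance, the maximal cells always have the coarse types $v+(1,\dots,1)$, where $v$ runs through the lattice points of $(n-1)\Delta_{d-1}$. What does depend on the subdivision is which $n$ of these types belong to the apices of the hyperplanes. In this paper we determine how complicated this dependence is.

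\subsection{The positions of the unit simplices}
The cell dual to the $i$th apex is a unit simplex $v_i+\Delta_{d-1}$. We call a collection of positions $V=(v_1,\dots,v_n)$ \emph{realizable} if it comes from a fine mixed subdivision, regular or not. Ardila and Billey \cite{AB} observed that a realizable collection is \emph{spread out}: a lattice translate of $k\Delta_{d-1}$ contains at most $k$ of its simplices. They proved that the spread out collections are the bases of the matroid of lines cut out by $d$ generic flags in $\mathbb C^n$. Their \emph{spread out simplices conjecture} \cite[Conjecture 7.1]{AB} predicts that all of these bases are realizable.

The case $d=3$ is \cite[Theorem 6.2]{AB}, and the case $n=3$ is due to Ardila and Ceballos \cite{AC}. Further families were realized by Santos \cite{San13} and by Liu and Yao \cite{LY}; see \cite{Oh} for a recent discussion. Ardila and Ceballos also showed that $V$ can be computed from the permutations that the subdivision induces on the edges of $n\Delta_{d-1}$. These form an \emph{acyclic system}, although Santos \cite{San13} found acyclic systems that come from no subdivision. We call $V$ \emph{weakly realizable} if it comes from an acyclic system. The weak form of the conjecture \cite[Section 8]{AC} predicts that spread out collections are weakly realizable.

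\subsection{Our contributions}
Our main result determines the complexity of both problems in every dimension.

\begin{thm}[Theorem \ref{thm:np}]\label{A}
For every fixed $d\ge4$, it is NP-complete to decide whether a spread out collection of $n$ unit simplices in $n\Delta_{d-1}$ is realizable. The same is true for weak realizability.
\end{thm}

For $d\le3$ every such collection is realizable, so the bound on $d$ is sharp. Any negative instance contradicts both conjectures. A counterexample, however, would still allow for a corrected statement with further inequalities, or with a different matroid. Theorem \ref{A} excludes every criterion that can be tested in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. It also excludes every Hall-type theorem, in which failure has a short certificate, unless $\mathrm{NP}=\mathrm{coNP}$.

\subsubsection{Universality}
We deduce Theorem \ref{A} from an unconditional statement about the set of all realizations. Write $\prec$ for the permutation induced on the edge of the tetrahedron joining the vertices $2$ and $3$.

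\begin{thm}[Propositions \ref{prop:sound}, \ref{prop:complete}]\label{B}
Let $\Phi$ be a Boolean formula in conjunctive normal form with $k$ variables. One can construct in polynomial time a spread out collection $V_\Phi$ in a tetrahedron $n\Delta_3$, with marked members $\zeta,x_1,\dots,x_k$, such that the following are equivalent for every $S\subseteq[k]$.
\begin{enumerate}
\item Setting exactly the variables in $S$ to true satisfies $\Phi$.
\item Some fine mixed subdivision with positions $V_\Phi$ has $S=\{i:\zeta\prec x_i\}$.
\item Some acyclic system with positions $V_\Phi$ has $S=\{i:\zeta\prec x_i\}$.
\end{enumerate}
\end{thm}

The central tool is a \emph{filter}. It surrounds a collection with ten new simplices. A realization of the old collection extends to the new one precisely when a marked simplex occurs early enough in the order $\prec$ (Theorem \ref{thm:filter}). Filters can be nested, and each one imposes a linear inequality on a lozenge tiling of one facet. Since nesting requires us to extend triangulations that need not be regular, we describe triangulations by transportation flows instead of height functions.

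\subsubsection{Polarizations}
Our last result shows that the matroid of Ardila and Billey nevertheless has a tropical description. Regard each $v_i$ as the exponent vector of a monomial, and let $\widetilde V$ be the collection of exponent vectors of the polarized monomials.

\begin{thm}[Theorem \ref{thm:polar}]\label{C}
A collection $V$ is spread out if and only if $\widetilde V$ is realized by a generic arrangement of tropical hyperplanes.
\end{thm}

\subsection{Running example}
The smallest filter already shows the mechanism.

\begin{example}\label{ex:running}
Consider the following eleven positions in $12\Delta_3$:
\[
\begin{array}{llll}
g_1=(2,4,0,5), & g_2=(3,3,0,5), & g_3=(3,1,2,5), & g_4=(4,1,1,5),\\
h_2=(6,3,2,0), & h_3=(6,4,1,0), & l_3=(0,5,4,2), & l_4=(0,5,5,1),\\
f_1=(1,0,7,3), & f_4=(2,0,7,2), & y'=(3,4,2,2).
\end{array}
\]
Add a twelfth position $y=(3,4,2,1)+e_a$ with $a\in\{1,2,3\}$. All three collections are spread out. The pair $\{y,y'\}$ lies in a translate of $2\Delta_3$, and the other ten simplices force $y\prec y'$. If $a=1$, the pair on its own admits both orders, and the filter selects one of them. If $a=3$, the pair forces $y\prec y'$ and the collection is again realizable. If $a=2$, the pair forces $y'\prec y$ and the collection is not even weakly realizable.
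\end{example}

\subsection{Organization and notation}
Section \ref{sec:background} contains background, and Section \ref{sec:extend} gives three ways of extending a triangulation. We construct filters in Section \ref{sec:filter} and use them to prove Theorems \ref{A} and \ref{B} in Section \ref{sec:formulas}. Polarizations are treated in Section \ref{sec:polar}, and Section \ref{sec:questions} lists open problems. We use the following notation.
\begin{itemize}
\item $E$ is a set of $n$ \emph{elements}, and $[d]$ is the set of \emph{colors};
\item $|u|$ is the coordinate sum of $u$, and $\le$, $\wedge$, $\vee$ are taken coordinatewise;
\item $c(i,j)$ is the color in which $i$ sees $j$, and $X_a(i)$ is the set seen by $i$ in color $a$ (Definition \ref{def:acyclic});
\item $X_a(S)$ is the corresponding set for a cluster $S$ (Lemma \ref{lem:cluster}).
\end{itemize}

\section{Triangulations, acyclic systems, and clusters}\label{sec:background}
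In this section we fix our descriptions of triangulations and acyclic systems, and record the rules used to deduce information from positions.

\subsection{Triangulations and flows}
The \emph{root polytope} $Q_B$ of a bipartite graph $B\subseteq E\times[d]$ is the convex hull of the vertices $(e_j,e_a)$ of $\Delta_{n-1}\times\Delta_{d-1}$ with $(j,a)\in B$. We identify sets of vertices with subgraphs, and refer to a triangulation of $Q_B$ as a triangulation \emph{of $B$}. A triangulation of $E\times[d]$ restricts to one of each face $E'\times D$.

\begin{definition}[Flows]
A \emph{flow} on $B$ is a nonnegative real matrix $\phi$ supported on $B$, with rows $\phi_j\in\RR^d$. Its \emph{marginals} are its row sums and column sums. If $\cT$ is a family of subgraphs, then $\phi$ is \emph{standard for $\cT$} when its support belongs to $\cT$.
\end{definition}

Suppose $\cT$ is closed under taking subgraphs. Then $\cT$ is a triangulation of $B$ if and only if every flow on $B$ has the same marginals as exactly one standard flow. Indeed, this says that each point of $Q_B$ is a convex combination supported on a member of $\cT$ in exactly one way.

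Generic weights $w_j\in\RR^d$, for $j\in E$, define a \emph{regular} triangulation. A subgraph $T$ belongs to it if and only if there is an $x\in\RR^d$ such that each $(j,a)\in T$ maximizes $x(a)+w_j(a)$ among the edges of $B$ at $j$. For $B=E\times[d]$ this triangulation is dual to the arrangement of max-tropical hyperplanes with apices $-w_j$.

Let $D$ be a set of colors adjacent to $i$. We say that $i$ \emph{sees $j$ in color $a$ within $D$} if $a$ maximizes $w_j(a)-w_i(a)$ among the colors of $D$ adjacent to $j$. Taking $x=-w_i$ on $D$, and very negative elsewhere, shows that the triangulation contains
\begin{equation}\label{eq:star}
(\{i\}\times D)\ \cup\ \{(j,a): j\ne i,\ i\text{ sees $j$ in color $a$ within $D$}\}.
\end{equation}
Whenever we specify weights, a small generic perturbation is understood.

\subsection{Acyclic systems}

\begin{definition}[Acyclic system \cite{AC}]\label{def:acyclic}
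An \emph{acyclic system} consists of a linear order $<_{ab}$ on $E$ for all distinct colors $a,b$, where $<_{ba}$ is the reverse of $<_{ab}$. We require that, for all $i\neq j$, the tournament on $[d]$ with an arc $a\to b$ whenever $j<_{ab}i$ is acyclic. If $a$ is its source, we write $c(i,j)=a$ and say that $i$ \emph{sees $j$ in color $a$}. Put
\[
X_a(i)=\{j:c(i,j)=a\}=\{j: j<_{ab}i\text{ for all }b\ne a\}.
\]
The \emph{position} of $i$ is the vector $v_i$ with $v_i(a)=|X_a(i)|$. We abbreviate $<_{23}$ to $\prec$.
\end{definition}

In particular, $c(i,j)=2$ implies $j\prec i$, and $c(i,j)=3$ implies $i\prec j$.

A triangulation $\cT$ of $E\times[d]$ defines an acyclic system, in which $j<_{ab}i$ when $\{(j,a),(i,b)\}\in\cT$. The unique maximal simplex containing $\{i\}\times[d]$ is
\[
T_i=(\{i\}\times[d])\cup\{(j,c(i,j)):j\ne i\},
\]
and it corresponds to the cell $v_i+\Delta_{d-1}$ of the mixed subdivision. For these facts see \cite[Sections 5 and 7]{AC} or \cite[Section 2]{San13}.

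\begin{definition}[Collections of positions]
A \emph{collection} on $E$ is a family $V=(v_i)_{i\in E}$ in $\NN^d$ with $|v_i|=n-1$ for all $i$. It is \emph{spread out} if, for every $u\in\NN^d$ with $|u|<n$, at most $n-|u|$ elements satisfy $v_i\ge u$. A \emph{realization} of $V$ is a triangulation with these positions. A \emph{weak realization} is an acyclic system with these positions.
\end{definition}

\begin{lemma}\label{lem:rules}
In an acyclic system the following hold.
\begin{enumerate}
\item If $j\in X_a(i)$, then $X_a(j)\subsetneq X_a(i)$, and so $v_j(a)<v_i(a)$.
\item Suppose $i,i'\notin F$ and $|X_a(i)\cap F|=|X_a(i')\cap F|$ for all $a$. Then $c(i,j)=c(i',j)$ for all $j\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from transitivity of the orders $<_{ab}$. For the second, draw an arc $a\to b$ for each $j\in F$ with $c(i,j)=a\ne b=c(i',j)$. We then have $i'<_{ab}j<_{ab}i$, so all these arcs lie in one acyclic tournament. By hypothesis each color has equal indegree and outdegree. Hence there are no arcs.
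\end{proof}

\subsection{Clusters}

\begin{definition}[Cluster]
A nonempty set $S\subseteq E$ is a \emph{cluster} of $V$ with \emph{corner} $u\in\NN^d$ if $|u|=n-|S|$ and $v_i\ge u$ for all $i\in S$.
\end{definition}

\begin{lemma}\label{lem:cluster}
Suppose $V$ has a weak realization. Then $V$ is spread out, and the following hold for each cluster $S$ with corner $u$.
\begin{enumerate}
\item The set $X_a(S):=X_a(i)\setminus S$ is the same for all $i\in S$, and has $u(a)$ elements.
\item If $j\in X_a(S)$, then $X_a(j)\subseteq X_a(S)$ and $v_j(a)<u(a)$.
\item The restriction of the acyclic system to $S$ has positions $v_i-u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be any nonempty set whose positions are at least $u$, and fix $i\in S$. For a color $a$, choose $i_a\in S\cap(X_a(i)\cup\{i\})$ with $v_{i_a}(a)$ minimal. By Lemma \ref{lem:rules}(1) we have $X_a(i_a)\subseteq X_a(i)\setminus S$, so this last set has at least $u(a)$ elements. Summing over $a$ gives $n-|S|\ge|u|$. Thus $V$ is spread out.

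For a cluster we have equality throughout, so $X_a(i)\setminus S=X_a(i_a)$ has $u(a)$ elements. Now (1) follows from Lemma \ref{lem:rules}(2), (2) follows from Lemma \ref{lem:rules}(1) applied to $i_a$, and (3) follows from (1).
\end{proof}

\section{Extending triangulations}\label{sec:extend}
We first add an element in the presence of three colors. Triangulations are then the same as tilings of $n\Delta_2$ by lozenges and $n$ labeled unit triangles \cite[Section 3]{San05}. For a color $a$, an \emph{$a$-path} is a path along edges of the tiling whose steps have the form $e_b-e_a$, and which ends on the side where coordinate $a$ vanishes. The following construction appears in the proof of \cite[Theorem 4.2]{AC}.

\begin{lemma}\label{lem:paths}
Let $\cT$ be a triangulation of $E\times D$ with $|D|=3$, and let $u$ be a lattice point of $n\Delta_2$. For each $a\in D$ there is an $a$-path starting at $u$. Any choice of these three paths gives an extension of $\cT$ to $(E\cup\{x\})\times D$ in which $x$ has position $u$. Moreover, if $D=\{a,b,b'\}$ and the $a$-path ends at $u'$, then exactly $u'(b)$ elements satisfy $j<_{bb'}x$.
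\end{lemma}

\begin{proof}
If $p$ is a lattice point with $p(a)>0$, the triangle $p-e_a+\Delta_2$ has two sides at $p$. At most one of them is interior to a lozenge, so an $a$-path can always be continued. Coordinate $a$ strictly decreases along the $a$-path and does not decrease along the others. Hence the three paths meet only at $u$, and they cut the triangle into three possibly degenerate regions.

Add the Minkowski summand $e_a$ to each cell in the region containing the corner $ne_a$. Add the segment $[e_b,e_{b'}]$ to each edge of the $a$-path, and add $\Delta_2$ to $u$. The resulting cells tile $(n+1)\Delta_2$, and deleting the new summand recovers the old tiling. The new summand meets the side $bb'$ in the segment $u'+[e_b,e_{b'}]$, which gives the last claim.
\end{proof}

\begin{definition}[Layer]
Let $V$ be a collection with $d=4$, and let $u\in\NN^3$ satisfy $|u|=n$. To \emph{add a layer at $u$}, we translate all positions by $e_4$ and add an element $x$ with position $(u,0)$.
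\end{definition}

The old elements then form a cluster with corner $e_4$. The next lemma is due to Santos \cite[Section 3.3]{San13}; we include a proof because we need to extend a prescribed triangulation.

\begin{lemma}\label{lem:layer}
Adding a layer to a spread out collection gives a spread out collection. Every realization of the old collection extends to a realization of the new one.
\end{lemma}

\begin{proof}
Let $u'\in\NN^4$ with $|u'|\le n$. If $u'(4)>0$, at most $n+1-|u'|$ old elements have new position at least $u'$, and $x$ does not. If $u'(4)=0$, at most $n-|u'|$ old elements do. This proves the first claim.

Given a realization $\cT$, extend its restriction to the colors $\{1,2,3\}$ to a triangulation $\cT'$ by Lemma \ref{lem:paths}. Then $\cT$ and $\cT'$ compatibly triangulate the two facets of $(E\cup\{x\})\times[4]$ that avoid the vertex $(x,4)$. Their cone from this vertex is a triangulation. It contains $T_i\cup\{(x,4)\}$ for $i\in E$, as well as $T'_x\cup\{(x,4)\}$, and so it has the required positions.
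\end{proof}

Finally we add a color; compare \cite[Section 3.3]{San13}.

\begin{lemma}\label{lem:color}
Appending a zero coordinate to all positions does not affect whether a collection is spread out or realizable. If the new collection is weakly realizable, so is the old one.
\end{lemma}

\begin{proof}
The claim about being spread out is clear. In a weak realization of the new collection no element is seen in color $d+1$, so restricting to $[d]$ preserves the positions. This applies to triangulations as well.

Conversely, let $\cT$ realize the old collection, and order $E$ by weakly increasing $v_i(d)$. Call a flow on $E\times[d+1]$ standard if merging its last two columns gives a standard flow for $\cT$, and no element using color $d+1$ strictly precedes an element using color $d$. The marginals determine the merged flow, and the second condition splits its last column in exactly one way. We thus obtain a triangulation. By Lemma \ref{lem:rules}(1) it contains every $T_i\cup\{(i,d+1)\}$.
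\end{proof}

\section{Filters}\label{sec:filter}
Throughout this section $d=4$. We fix a spread out collection $V$ on a set $K$ of size $s$, in which exactly one element $y$ has fourth coordinate zero. We also fix an integer $1\le\theta\le s-1$.

\begin{definition}[Filter]\label{def:filter}
The collection $V^\theta$ has $s+10$ elements, divided into five clusters as follows. Each position is the sum of the corner and the listed offset.
\[
\begin{array}{c|l|l}
\text{cluster}&\text{corner}&\text{elements and offsets}\\ \hline
G&(2,1,0,s+3)& g_1:3e_2,\quad g_2:e_1+2e_2,\quad g_3:e_1+2e_3,\quad g_4:2e_1+e_3\\
H&(s+4,3,1,0)& h_2:e_3,\quad h_3:e_2\\
K&(3,4,2,1)& i:v_i\quad(i\in K)\\
L&(0,4+\theta,3+s-\theta,1)& l_3:e_4,\quad l_4:e_3\\
F&(1,0,s+5,2)& f_1:e_4,\quad f_4:e_1
\end{array}
\]
An acyclic system on $K$ \emph{passes the filter} if $y$ is among the first $\theta$ elements of $K$ in the order $\prec$.
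\end{definition}

Example \ref{ex:running} is the case $s=2$ and $\theta=1$. The main result of this section is the following.

\begin{theorem}\label{thm:filter}
The collection $V^\theta$ has the following properties.
\begin{enumerate}
\item Every weak realization of $V^\theta$ restricts to a weak realization of $V$ that passes the filter.
\item Every realization of $V$ that passes the filter extends to a realization of $V^\theta$.
\item It is spread out.
\end{enumerate}
\end{theorem}

Exchanging the colors $2$ and $3$ gives the \emph{mirror filter}, which requires $y$ to be among the last $\theta$ elements.

\subsection{The obstruction}
The cluster $G$ makes a binary choice. If the filter is not passed, this choice propagates through $H$, $K$, $L$, and $F$, and returns to $G$ reversed.

\begin{proof}[Proof of Theorem \ref{thm:filter}(1)]
We use Lemma \ref{lem:cluster} throughout. It shows that the restriction to $K$ has positions $V$. Assume that this restriction does not pass. By Lemma \ref{lem:rules}(1), the offsets force
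\begin{equation}\label{eq:inner}
\begin{gathered}
c(g_2,g_1)=c(g_4,g_3)=c(f_4,f_1)=1,\qquad c(h_3,h_2)=2,\\
c(h_2,h_3)=c(l_4,l_3)=3,\qquad c(l_3,l_4)=c(f_1,f_4)=4.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{The cluster $G$.}
Comparing positions with the corner of $G$, we find that $X_2(G)$ is one element of $F$, and $X_1(G)$ consists of two of $l_3,l_4,f_1$. All other elements outside $G$ lie in $X_4(G)$. There are two cases.

\emph{Case A: $X_2(G)=\{f_1\}$.} Then $X_1(G)=L$ and $f_4\in X_4(G)$. Hence $X_4(F)\cap L=\emptyset$.

\emph{Case B: $X_2(G)=\{f_4\}$.} By \eqref{eq:inner} we have $f_1\notin X_4(G)$, so $f_1\in X_1(G)$. Exactly one element of $L$ lies in $X_4(G)$, and by \eqref{eq:inner} it is $l_4$. Hence $X_1(G)=\{f_1,l_3\}$ and $X_1(F)=\{l_3\}$.

\smallskip\noindent\emph{The cluster $H$.}
Here $X_3(H)$ is one of $g_1,g_2$, and $X_2(H)$ consists of three of $f_1,f_4,g_3,g_4$. Everything else outside $H$ lies in $X_1(H)$. By \eqref{eq:inner} we get $X_3(H)=\{g_2\}$, and the element omitted from $X_2(H)$ is $f_1$ or $g_3$. In Case A, the inclusion $g_4\in X_2(H)$ gives $f_1\in X_2(H)$, and so $g_3\notin X_2(H)$.

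\smallskip\noindent\emph{The cluster $K$.}
Comparing with $(3,4,2,1)$ shows that $L\subseteq X_1(K)$, that $g_3\in X_2(K)$, and that $g_1$ is seen in color $1$ or $3$. The set $X_4(K)$ is one element of $H$, and the other element $h_a$ lies in $X_a(K)$.

In Case A, if $h_2\in X_2(K)$, then $X_2(K)=\{h_2\}\cup X_2(H)$ by counting, and this set misses $g_3$. Therefore $h_3\in X_3(K)$.

In Case B, if $h_3\in X_3(K)$, then $X_3(K)=\{h_3,g_2\}$. This puts $g_1$, and hence all of $g_1,f_1,l_3,l_4$, in the three-element set $X_1(K)$. Therefore $h_2\in X_2(K)$ and $h_3\in X_4(K)$.

\smallskip\noindent\emph{The cluster $L$.}
We have $X_1(L)=\emptyset$, the set $X_4(L)$ is one element of $H$, and $K\subseteq X_2(L)\cup X_3(L)$. The set $K\cap X_2(L)$ is an initial segment of $K$ for $\prec$. If it contained $y$, then $X_2(L)$ would contain at least $\theta+1$ elements of $K$ and the four elements of $X_2(K)$, which is too many. So $y\in X_3(L)$ and $X_3(K)\subseteq X_3(L)$. In Case A we conclude that $y,h_3\in X_3(L)$.

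In Case B we claim that $h_2\in X_2(L)$, so that $X_4(L)=\{h_3\}$. This is clear if $X_2(L)$ meets $K$. Otherwise $X_3(L)$ contains $K\cup X_3(K)$, and equals it because $s+2\ge 3+s-\theta$. Then $X_3(L)$ misses $H$, so $X_2(L)$ meets $H$, and the claim follows from \eqref{eq:inner}.

\smallskip\noindent\emph{The cluster $F$.}
Here $X_1(F)$ is one element of $L$, and $X_4(F)$ consists of two of $h_2,h_3,y,l_4$. Everything else outside $F$ lies in $X_3(F)$.

In Case A, the set $X_4(F)$ misses $L$, so $X_3(F)$ meets $L$ and therefore contains $y$ and $h_3$. This leaves only $h_2$ for $X_4(F)$, a contradiction.

In Case B we have $l_3\in X_1(F)$, so $l_4\notin X_3(F)$ by \eqref{eq:inner}. Hence $X_4(F)=\{l_4\}\cup X_4(L)=\{l_4,h_3\}$ and $h_2\in X_3(F)$. Now \eqref{eq:inner} gives $h_3\in X_3(F)$, again a contradiction.
\end{proof}

\subsection{Gluing around a cycle}
We build the extension from several triangulations arranged around a cycle. Condition (S0) below cuts the product of simplices into four cyclically shifted staircase regions. It is a form of the cycle lemma, which also underlies the Dyck path triangulations of Ceballos, Padrol, and Sarmiento \cite{CPS}.

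\begin{proof}[Proof of Theorem \ref{thm:filter}(2)]
Let $\cT$ be a realization of $V$ that passes the filter. Let $K^-$ consist of the first $\theta$ elements of $K$, and put $K^+=K\setminus K^-$.

\smallskip\noindent\emph{Step 1: Auxiliary triangulations.}
Every element of $K\setminus\{y\}$ sees $y$ in color $4$, by repeated use of Lemma \ref{lem:rules}(1). Restrict $\cT$ to the colors $\{2,3,4\}$ and consider the lozenge tiling, regarding the last coordinate as height. The triangle of $y$ is the only one in the bottom row. Its position is $(r,s-1-r,0)$, where $r<\theta$ is the number of elements preceding $y$. The other $s-1$ upward triangles of this row must be paired with its $s-1$ downward triangles. Thus the line at height one consists of edges of the tiling.

There is therefore a $2$-path that starts at $(\theta,s-\theta,0)$, runs along the bottom to the triangle of $y$, climbs one side of it, and continues at height one to $(0,s-1,1)$. Lemma \ref{lem:paths} gives an extension $\cT^+$ to $(K\cup\{\ell\})\times\{2,3,4\}$. Since $y$ is the first element of $K$ for $<_{43}$, the triangulation $\cT^+$ contains
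\begin{equation}\label{eq:two}
\begin{gathered}
(\{\ell\}\times\{2,3,4\})\cup(K^-\times\{2\})\cup(K^+\times\{3\}),\\
(\{\ell\}\times\{3,4\})\cup\{(y,4)\}\cup((K\setminus\{y\})\times\{3\}).
\end{gathered}
\end{equation}

Next introduce two auxiliary elements $*$ and $\kappa$, with $w_*=w_\kappa=0$, and set
\[
\begin{array}{lll}
w_{g_1}=(9,0,7,5), & w_{h_2}=(-4,-1,-1,0), & w_{f_1}=(1,2,0,0),\\
w_{g_2}=(0,0,6,2), & w_{h_3}=(-4,-2,1,0), & w_{f_4}=(0,2,0,3),\\
w_{g_3}=(-1,0,-2,-1), & w_{l_3}=(2,0,3,0),\\
w_{g_4}=(-4,0,-1,-2), & w_{l_4}=(2,0,0,1).
\end{array}
\]
These weights define regular triangulations $\cR_L$ of $(L\cup\{*\})\times[4]$, $\cR_F$ of $(F\cup\{*\})\times[4]$, $\cR_G$ of $G\times[4]$, and $\cR$ of
\[
\Gamma=(G\times\{1,2,3\})\cup((H\cup\{\kappa\})\times[4]).
\]

\smallskip\noindent\emph{Step 2: The standard flows.}
Place the sets $E_1=L$, $E_2=F$, $E_3=G$, $E_4=H\cup K$ at the four stations of the directed cycle $1\to2\to3\to4\to1$, and let $E$ be their union. Let $\phi$ be a flow on $E\times[4]$ with column sums $\chi_1,\dots,\chi_4$. Ship the amount $\phi_j(a)$ of color $a$ from station $a$ to the station of $j$, along the shortest directed path. Let $\lambda_t\in\RR^4$ be the resulting \emph{load} on the arc $t\to t+1$, recorded by color. With indices taken modulo $4$, we have
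\begin{equation}\label{eq:balance}
\lambda_{t-1}+\chi_te_t=\lambda_t+\sum_{j\in E_t}\phi_j.
\end{equation}
Put $\phi_\kappa=\lambda_4+\sum_{j\in K}\phi_j$. We call $\phi$ standard if it satisfies the following conditions.
\begin{itemize}
\item[(S0)] Some $\lambda_t$ is zero.
\item[(S1)] The rows of $L$, with $\lambda_1$ as row $*$, are standard for $\cR_L$.
\item[(S2)] The rows of $F$, with $\lambda_2$ as row $*$, are standard for $\cR_F$.
\item[(S3a)] The rows of $G$ are standard for $\cR_G$.
\item[(S3b)] The rows of $G\cup H\cup\{\kappa\}$, restricted to $\Gamma$, are standard for $\cR$.
\item[(S4a)] The rows of $K$ are standard for $\cT$.
\item[(S4b)] The rows of $K$, with $\lambda_4$ as row $\ell$, restricted to the colors $\{2,3,4\}$, are standard for $\cT^+$.
\end{itemize}
These conditions depend only on the support of $\phi$, and they persist when the support shrinks. Let $\cU$ be the family of supports of standard flows.

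We record four implications. If $G$ does not use color $4$, then (S3b) implies (S3a). If $H$ and $\kappa$ use only color $4$, then (S3a) implies (S3b). To see these, lower or raise $x(4)$ in the definition of a regular triangulation. If $K$ does not use color $1$, then (S4b) implies (S4a). If $\lambda_4=0$, then (S4a) implies (S4b). These hold because $\cT$ and $\cT^+$ agree on $K\times\{2,3,4\}$.

\smallskip\noindent\emph{Step 3: $\cU$ is a triangulation.}
Fix marginals. Equation \eqref{eq:balance} prescribes the differences of the nonnegative numbers $\rho_t=|\lambda_t|$, so (S0) determines these numbers. Choose $t_0$ with $\rho_{t_0}=0$, and visit the stations $t_0+1,\dots,t_0+4$ in order. At each station the left side of \eqref{eq:balance} is already known, and involves only the colors of the stations reached so far. It must be divided into rows with known sums. We show that our conditions allow exactly one way of doing so. At stations $1$ and $2$ this follows from (S1) and (S2).

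If $\rho_3=0$, then (S3a) determines the rows of $G$. Only color $4$ is available at station $4$. This determines the rows of $H$ and $\kappa$, and (S3b) holds.

If $\rho_3>0$, then station $3$ is visited just before station $4$, so $G$ cannot use color $4$. The rows of $G\cup H\cup\{\kappa\}$ must form a flow on $\Gamma$ with column sums $\lambda_2+\chi_3e_3+\chi_4e_4$. Such a flow exists, since the row sums of $G$ add up to $\rho_2+\chi_3-\rho_3$. Exactly one such flow satisfies (S3b), and it satisfies (S3a).

It remains to divide $\phi_\kappa$ into the rows of $K$ and $\lambda_4$. If $\rho_4=0$, there is exactly one division satisfying (S4a), and it satisfies (S4b). If $\rho_4>0$, then station $1$ has not been visited, so $\phi_\kappa(1)=0$. There is then exactly one division satisfying (S4b), and it satisfies (S4a).

The resulting flow has the prescribed column sums, by adding the equations \eqref{eq:balance}. The vectors $\lambda_t$ just constructed are its loads, since each color enters at its own station and is used up before the arc $t_0\to t_0+1$. So there is exactly one standard flow with the given marginals, and $\cU$ is a triangulation. By (S4a), its restriction to $K$ is contained in $\cT$, and hence equals $\cT$.

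\smallskip\noindent\emph{Step 4: The positions.}
For $i\in E$ we define a spanning tree $U_i\supseteq\{i\}\times[4]$ by assigning one color to each $j\ne i$. If $j$ is outside the cluster of $i$, we use the following table.
\[
\begin{array}{c|c|c|c|c}
i\in&\text{color }1&\text{color }2&\text{color }3&\text{color }4\\ \hline
G& L& f_1& & f_4,H,K\\
H& L,g_1,g_3,K& F,g_4& g_2& \\
K& L,g_1& F,g_3,g_4& g_2,h_3& h_2\\
L& & F,g_3,g_4,K^-& g_1,g_2,h_3,K^+& h_2\\
F& l_4& & G,h_3,l_3,K\setminus\{y\}& h_2,y
\end{array}
\]
Inside $K$ we use the tree $T_i$ of $\cT$. Inside the other clusters we use the color maximizing $w_j-w_i$. This gives the colors in \eqref{eq:inner}, and in addition $g_1$ sees $g_2,g_3,g_4$ in color $2$; $g_2$ sees $g_3,g_4$ in color $2$; both $g_3$ and $g_4$ see $g_1$ in color $1$ and $g_2$ in color $3$; and $g_3$ sees $g_4$ in color $3$. The table accounts for the corners in Definition \ref{def:filter}, and the inner colors account for the offsets. It therefore suffices to show that $U_i\in\cU$.

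Let $i\in E_t$. For $t'\ne t$, the table gives the elements of $E_{t'}$ colors in the cyclic interval $\{t+1,\dots,t'\}$. So a flow with support $U_i$ has $\lambda_t=0$, and $\lambda_{t'}$ has this interval as its support. The weights give the following colors.
\[
\begin{array}{c|l|l|l}
\text{element}&\text{sees}&\text{within}&\text{in colors}\\ \hline
{*}&(l_3,l_4)&\{3,4,1\}&(3,1)\\
{*}&(l_3,l_4)&\{4,1\}\text{ or }\{1\}&(1,1)\\
{*}&(f_1,f_4)&\{4,1,2\}&(2,4)\\
{*}&(f_1,f_4)&\{1,2\}\text{ or }\{2\}&(2,2)\\
\kappa&(g_1,g_2,g_3,g_4,h_2,h_3)&[4]&(1,3,2,2,4,3)\\
\kappa&(g_1,g_2,g_3,g_4,h_2,h_3)&\{2,3,4\}&(3,3,2,2,4,3)\\
\kappa&(g_1,g_2,g_3,g_4,h_2,h_3)&\{3,4\}&(3,3,3,3,4,3)\\
h_2\text{ or }h_3&(g_1,g_2,g_3,g_4,\kappa)&[4]&(1,3,1,2,1)
\end{array}
\]
The last four lines refer to the graph $\Gamma$. By \eqref{eq:star}, this table and our choice of inner colors verify (S1) and (S2), as well as (S3a) for $i\in G$ and (S3b) for $i\notin G$. Condition (S4a) holds for $i\in K$ by definition. Condition (S4b) holds for $i\in L\cup F$ by \eqref{eq:two}. For $i\in G\cup H$, the rows of $K$ and $\lambda_4$ use a single color, so both hold. The remaining conditions follow from the implications in Step 2.
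\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filter}(3)]
Let $V_0$ be the collection on $K$ with positions $(0,0,r,s-1-r)$ for $0\le r<s$. It is realized by taking the weights to be the negatives of the positions. Its element with fourth coordinate zero sees all others in color $3$, and so comes first in $\prec$. By part (2) and Lemma \ref{lem:cluster}, the collection $V_0^\theta$ is spread out. It agrees with $V^\theta$ outside $K$.

Put $n=s+10$ and $u_0=(3,4,2,1)$, and let $u\in\NN^4$ with $|u|<n$. If $|u\vee u_0|\ge n$, no element of $K$ has position at least $u$ in either collection, and the required bound is inherited from $V_0^\theta$. Otherwise, since $V$ is spread out, at most $n-|u\vee u_0|$ elements of $K$ have position at least $u$ in $V^\theta$. The bound for $V_0^\theta$ at $u\wedge u_0$ shows that at most $n-|u\wedge u_0|-s=|u_0|-|u\wedge u_0|$ other elements do. These two bounds add up to $n-|u|$.
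\end{proof}

\section{Encoding Boolean formulas}\label{sec:formulas}
In this section we prove Theorems \ref{A} and \ref{B}. We start from a collection whose realizations induce lozenge tilings of a large hexagon on one facet. Layers read off the truth values from such a tiling, and filters impose the clauses.

Let $\Phi$ have $k\geq 1$ variables and no empty clause. Number the literals by $[2k]$, with the positive literals first. Let $C_1,\dots,C_m\subseteq[2k]$ be the clauses together with the $k$ pairs of opposite literals. A set $S\subseteq[2k]$ is the set of true literals of a satisfying assignment if and only if
\begin{equation}\label{eq:hit}
|S|\le k\qquad\text{and}\qquad S\cap C_j\ne\emptyset\quad\text{for all }j\in[m].
\end{equation}
In this case $|S|=k$.

\subsection{The construction}
We use the parameters
\begin{gather*}
z=11(m+1),\qquad \sigma=5z+2k,\qquad W=\sigma+1,\\
\sigma'=\sigma+2kW,\qquad W'=\sigma'+1,\qquad \nu=\sigma'+2k(m+1)W',\qquad R=16k\nu.
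\end{gather*}
The \emph{base collection} consists of $P=\{p_1,\dots,p_R\}$, $Q=\{q_1,\dots,q_R\}$, and $Z=\{\zeta_1,\dots,\zeta_{4z}\}$, with positions
\begin{gather*}
p_r:\ (R-r,\ r-1,\ R+4z,\ 0),\qquad q_r:\ (R-r,\ R+4z,\ r-1,\ 0),\\
\zeta_r:\ (2R,\ r-1,\ 4z-r,\ 0).
\end{gather*}
It is realized by the weights whose first three coordinates are
\begin{equation}\label{eq:weights}
w_{p_r}=(\alpha_r,-\alpha_r,-\Lambda),\qquad w_{q_r}=(\beta_r,-\Lambda,-\beta_r),\qquad w_{\zeta_r}=(-\Lambda,-\gamma_r,\gamma_r),
\end{equation}
and whose fourth coordinate is the average of the other three. Here $\alpha,\beta,\gamma$ are any strictly increasing sequences and $\Lambda$ is large. In particular the base collection is spread out.

We now add layers at points $u$, specifying only $(u(2),u(3))$; the coordinate $u(1)$ is then determined, and is nonnegative in all cases below. For $i\in[2k]$ and $t\in\{-1,0,1\}$, a \emph{probe of kind $(i,t)$} is an element added as a layer with
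\[
(u(2),u(3))=\big((8i-4+2t)\nu,\ (8i-4-2t)\nu\big).
\]
The collection $V_\Phi$ is built in $m+1$ rounds.
\begin{itemize}
\item \emph{Round $0$.} For each $i\in[2k]$, add one probe $x_i$ of kind $(i,0)$ and $W$ probes of kind $(i,1)$. Add a layer $y_0$ with $(u(2),u(3))=(z,3z)$. Apply the mirror filter with
\[\theta_0=R+kW+\sigma.\]
\item \emph{Round $j$, for $1\le j\le m$.} For each $i\in[2k]$, add probes of kind $(i,-1)$ until their total number is $(j+1)W'$ if $i\in C_j$, and $jW'$ otherwise. Add a layer $y_j$ with $(u(2),u(3))=(3z,z)$. Apply the filter with
\[\theta_j=R+(jk+|C_j|-1)W'+\sigma'.\]
\end{itemize}
Each filter is applied to the entire collection built so far. At that moment $y_j$ is the only element with fourth coordinate zero, and $\theta_j$ is less than the number of elements because $R>\sigma'$. By Lemma \ref{lem:layer} and Theorem \ref{thm:filter}, every stage is spread out. Each stage is a cluster of the next, so a weak realization of any stage restricts to weak realizations of all earlier ones.

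The $y_j$ and the elements added by filters number $z$ in total. Hence, outside $P\cup Q$, there are at most $\sigma$ elements other than probes of the kinds $(i,\pm1)$, at most $\sigma'$ elements other than probes of the kinds $(i,-1)$, and at most $\nu$ elements altogether. Thus $V_\Phi$ has $O(k^3m^2)$ elements and can be computed in polynomial time. Its marked members are $\zeta:=\zeta_{2z}$ and $x_1,\dots,x_k$.

\subsection{Locating the new elements}
Fix a weak realization of any stage. The sets $P,Q,Z$ are clusters of the base collection. So $Z$ sees $P\cup Q$ in color $1$, $Q$ sees $P\cup Z$ in color $2$, and $P$ sees $Q\cup Z$ in color $3$. For $r'<r$, Lemma \ref{lem:rules}(1) gives $c(p_r,p_{r'})=c(\zeta_r,\zeta_{r'})=2$ and $c(q_r,q_{r'})=3$. In particular,
\[
P\prec\zeta_1\prec\dots\prec\zeta_{4z}\prec Q.
\]
Let $P_i$ and $Q_i$ consist of those $p_r$ and $q_r$ with $8(i-1)\nu<r\le 8i\nu$.

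\begin{lemma}\label{lem:probe}
Let $x$ be a probe of kind $(i,t)$.
\begin{enumerate}
\item The probe $x$ sees each element of $Z$ in color $2$ or $3$. It sees elements of $P_i$ in both colors $1$ and $2$, and elements of $Q_i$ in both colors $1$ and $3$.
\item If $x'$ is a probe of kind $(i,t')$ with $t<t'$, then $\zeta\prec x$ implies $\zeta\prec x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the stage at which $x$ is added, with position $(u,0)$. If $x$ saw an element of $Q$ in color $2$, it would see all of $P$ in color $2$, which is impossible since $u(2)<R$. Likewise it sees no element of $P$ in color $3$. Therefore $x$ sees an initial segment of $p_1,\dots,p_R$ in color $2$, of length between $u(2)-\nu$ and $u(2)$, and sees the rest of $P$ in color $1$. The same holds for $Q$ with color $3$ and $u(3)$. Both segments end strictly inside the $i$th block. Since $x$ does not see all of $P$ in color $1$, it sees no element of $Z$ in color $1$. This proves (1).

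For (2), the same bounds provide $p\in P$ and $q\in Q$ that $x$ sees in colors $1,3$ and $x'$ sees in colors $2,1$. Suppose $x'\prec\zeta\prec x$. Then $x$ sees $(p,q,\zeta)$ in colors $(1,3,2)$, while $x'$ sees them in colors $(2,1,3)$. This contradicts Lemma \ref{lem:rules}(2).
\end{proof}

\begin{lemma}\label{lem:tester}
We have $\zeta_1\prec y_0\prec\zeta$, and $\zeta\prec y_j\prec\zeta_{4z}$ for $j\ge1$.
\end{lemma}

\begin{proof}
Work in the stage at which $y_j$ is added, with position $(u,0)$, where $j\geq 0$. We claim that $y_j$ sees $P\cup Q$ in color $1$. This follows from Lemma \ref{lem:rules}(1) if it sees an element of $Z$ in color $1$. Otherwise $Z$ accounts for all $u(2)+u(3)=4z$ elements seen in colors $2$ and $3$, and the claim again follows.

Our operations never decrease a coordinate, so the second and third coordinates of each probe are at least $2\nu>3z$. Hence $y_j$ also sees all probes in color $1$. Apart from $Z$, there are only $11j<z$ other elements. Thus $y_j$ sees more than $u(2)-z$ elements of $Z$ in color $2$, and more than $u(3)-z$ in color $3$. The former precede $y_j$ and the latter follow it, which gives the result.
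\end{proof}

\subsection{Universality and NP-completeness}
The next two propositions give the implications (3)$\Rightarrow$(1) and (1)$\Rightarrow$(2) of Theorem \ref{B}. The implication (2)$\Rightarrow$(3) is immediate.

\begin{prop}\label{prop:sound}
In every weak realization of $V_\Phi$, the set $S=\{i\in[2k]:\zeta\prec x_i\}$ satisfies \eqref{eq:hit}.
\end{prop}

\begin{proof}
By Theorem \ref{thm:filter}(1), every filter is passed. By Lemma \ref{lem:probe}(2), the probes of kind $(i,1)$ with $i\in S$ follow $\zeta$, and the probes of kind $(i,-1)$ with $i\notin S$ precede $\zeta$.

Since $y_0\prec\zeta\prec Q$, at least $R+|S|W$ elements follow $y_0$ in round $0$. This number is less than $\theta_0<R+(k+1)W$, so $|S|\le k$.

Suppose that $S\cap C_j=\emptyset$. Since $P\prec\zeta\prec y_j$, the number of elements preceding $y_j$ in round $j$ is at least
\[
R+\big(j(2k-|S|)+|C_j|\big)W'\ \ge\ R+(jk+|C_j|)W'\ >\ \theta_j .
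\]
This is a contradiction.
\end{proof}

\begin{prop}\label{prop:complete}
If $S$ satisfies \eqref{eq:hit}, then $V_\Phi$ has a realization with $S=\{i\in[2k]:\zeta\prec x_i\}$.
\end{prop}

\begin{proof}
Choose the increasing sequences in \eqref{eq:weights} as follows. Take $|\gamma_r|<1/4$ for all $r$. On the $i$th block take $\beta_r$ within $1/4$ of $3i$, and take $\alpha_r$ within $1/4$ of $3i+1$ if $i\in S$, and of $3i-1$ otherwise. For $p_r\in P_i$, $q_{r'}\in Q_i$, and $\zeta_{r''}\in Z$, consider the matchings
\[
\{(p_r,1),(q_{r'},3),(\zeta_{r''},2)\}\qquad\text{and}\qquad\{(p_r,2),(q_{r'},1),(\zeta_{r''},3)\}.
\]
Their total weights are $\alpha_r-\beta_{r'}-\gamma_{r''}$ and its negative. A standard flow of a regular triangulation has maximal weight for its marginals. So the second matching is absent from the base triangulation if $i\in S$, and the first is absent if $i\notin S$.

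Now consider any extension of this triangulation that realizes a later stage, and let $x$ be a probe of kind $(i,t)$. The tree $T_x$ contains none of the absent matchings. By Lemma \ref{lem:probe}(1), it follows that $x$ comes after all of $Z$ if $i\in S$, and before all of $Z$ if $i\notin S$.

We extend the base triangulation one stage at a time. Layers can always be added, by Lemma \ref{lem:layer}. By Theorem \ref{thm:filter}(2), it remains to check that each filter is passed when it is reached. Lemma \ref{lem:tester} places $y_j$ between $\zeta_1$ and $\zeta_{4z}$. So in round $0$ at most $R+kW+\sigma=\theta_0$ elements are weakly after $y_0$. In round $j\ge1$, the number of elements weakly before $y_j$ is at most
\[
R+(jk+|C_j\setminus S|)W'+\sigma'\ \le\ \theta_j.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:np}
For each fixed $d\ge4$, realizability and weak realizability of spread out collections are NP-complete.
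\end{theorem}

\begin{proof}
An acyclic system is a certificate of polynomial size. A triangulation is a list of $\binom{n+d-2}{d-1}$ spanning trees. All maximal simplices have normalized volume one, so such a list is a triangulation exactly when its members are distinct and intersect pairwise in common faces. This can be checked by linear programming. Hence both problems lie in NP.

Append $d-4$ zero coordinates to $V_\Phi$. By Lemma \ref{lem:color} and the two propositions, the resulting spread out collection is realizable if $\Phi$ is satisfiable, and is not weakly realizable otherwise. This reduces satisfiability to both problems.
\end{proof}

\section{Polarizations}\label{sec:polar}
We close with a positive result, for arbitrary $d$ and $n\ge2$. The \emph{polarization} of $V$ is the collection $\widetilde V$ with color set $[d]\times[n-1]$, in which $\widetilde v_i(a,r)=1$ if $r\le v_i(a)$ and $\widetilde v_i(a,r)=0$ otherwise.

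\begin{theorem}\label{thm:polar}
Every spread out collection of $0/1$ vectors has a regular realization. Consequently, a collection $V$ is spread out if and only if $\widetilde V$ has a regular realization.
\end{theorem}

\begin{proof}
Being spread out means that $|\bigwedge_{i\in S}v_i|\le n-|S|$ for all nonempty $S\subseteq E$. Polarization does not change the left side, so the second claim follows from the first and Lemma \ref{lem:cluster}.

Let $V$ be a spread out collection of $0/1$ vectors. For each $i$, form the bipartite graph $B_i$ between $E\setminus\{i\}$ and the $n-1$ colors $a$ with $v_i(a)=1$, joining $j$ to $a$ when $v_j(a)=0$. A set $S\subseteq E\setminus\{i\}$ has
\[
n-1-\Big|\bigwedge_{j\in S\cup\{i\}}v_j\Big|\ \ge\ |S|
\]
neighbors. By Hall's theorem, $B_i$ has a perfect matching.

Choose generic numbers $w_j(a)$ for all pairs with $v_j(a)=0$. Each $B_i$ then has a unique perfect matching $M_i$ of maximum weight. By strict complementary slackness there are numbers $\pi_i(a)$ such that, for each $j\neq i$, the edge of $M_i$ at $j$ uniquely maximizes $w_j(a)+\pi_i(a)$ among the edges of $B_i$ at $j$. Define the remaining weights by $w_i(a)=-\Lambda-\pi_i(a)$ whenever $v_i(a)=1$.

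If $(j,a)\in B_i$, then $w_j(a)-w_i(a)=\Lambda+w_j(a)+\pi_i(a)$. For all other $a$, this difference is bounded above independently of $\Lambda$. So for large $\Lambda$, the element $i$ sees each $j$ in the color assigned by $M_i$. Its position is therefore $v_i$.
\end{proof}

\section{Further comments and questions}\label{sec:questions}

\subsection{Approximate realizations}
The proof of Theorem \ref{thm:filter}(1) depends on exact counts, and it says nothing if each simplex may move slightly. Our results therefore leave room for an approximate form of the conjecture of Ardila and Billey.

\begin{question}
For fixed $d$, can every spread out collection be made realizable by moving each position a distance that is bounded independently of $n$?
\end{question}

\subsection{Regular realizations}
The triangulations produced by filters are not claimed to be regular. An example of Yoo \cite[Section 8.1]{AC} shows that a spread out collection can lack a regular realization already for $d=3$.

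\begin{question}
For which $d$ is it NP-complete to recognize the coarse types of the apices of a generic arrangement of tropical hyperplanes?
\end{question}

\subsection{Systems of permutations}
In Theorem \ref{B} the truth assignment is recorded in one of the edge permutations. Our construction thus does not address the problem in which all of these permutations are prescribed.

\begin{question}
Is it NP-complete to decide whether an acyclic system on the edges of $n\Delta_3$ extends to a fine mixed subdivision?
\end{question}

\end{document}
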